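\documentclass[amssymb,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newtheorem{result}{Result}

\begin{document}

\title{Reconstructing all couplings and CP-violating phases of $\mu\to eee$
from the polarization of the final particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At leading order, $\mu^+\to e^+e^-e^+$ depends on eight complex couplings,
with seven physical phases. We show that the polarization of one positron,
recorded together with the three momenta, fixes all of them whenever both
dipole couplings are nonzero. For generic couplings this remains true even
if the muon is unpolarized. For a polarized muon we find, at every point of
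the parameter space, the exact ambiguity left by positron polarimetry, by
positron and electron polarimetry, and by two-particle spin correlations.
Without dipoles, an unpolarized muon can give the positron a mean CP-odd
polarization of up to $8\pi/35\simeq 72\%$.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses alone induce Lepton Flavor Violating (LFV) muon decays at
rates far too small to be seen \cite{petcov}, so any signal would point to
new physics. The present limits are \cite{meg,sindrum}
\be
{\rm Br}(\mu\to e\gamma)<1.5\times10^{-13},\qquad
{\rm Br}(\mu\to eee)<1.0\times10^{-12},
\ee
and Mu3e is designed to improve the second by about three orders of magnitude
or more \cite{mu3e}. The effective Lagrangian for $\mu\to eee$ has two dipole
and six four-fermion couplings. Once an overall phase is removed, they amount
to fifteen real parameters. We ask whether the decay can determine all
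fifteen.

The distribution of the momenta in polarized muon decay is well known
\cite{zee,okada,andre}. Its P-odd and T-odd asymmetries have been studied
more recently in Refs.~\cite{bolton,redigolo,darricau}. If the final
helicities are measured too, the eight moduli can be separated, and the phases
of the vector couplings relative to the dipole with which they interfere
become accessible \cite{bolton,ardu}. As we recall below, three phases stay
hidden from all such measurements. If the dipoles vanish, every phase stays
hidden.

Transverse polarization was proposed as a probe of LFV phases in
Refs.~\cite{farzan07,ayazi,davidson}. The work closest to ours is that of
Farzan \cite{farzan09}, who considered the six four-fermion couplings and
integrated over the energies and over the azimuth of the decay plane. The
transverse polarizations then give two complex combinations of couplings,
which do not suffice for a reconstruction, and they vanish for an unpolarized
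muon. Farzan and Najjari \cite{najjari} applied the method to R-parity
violation, including one dipole interference term. The spin state of three
fermions produced by a four-fermion interaction has also been studied for its
entanglement \cite{sakuraispannowsky}. To our knowledge, no set of
observables has been shown to determine the full Lagrangian of $\mu\to eee$.

In this letter we keep all eight couplings and do not integrate over the
momenta, which are measured in any case to identify the decay. We find that
polarimetry then becomes a complete experiment, in the spirit of the program
carried out for ordinary muon decay in Ref.~\cite{fetscher}. The spin of one
positron is enough if both dipoles are present (Result~\ref{r1}). For the six
couplings of Ref.~\cite{farzan09}, the separate polarizations of the positron
and the electron are enough outside an explicit exceptional set
(Result~\ref{r2}). Two-particle correlations remove every ambiguity except in
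two special cases (Result~\ref{r3}). Finally, the muon need not be polarized
(Results~\ref{r4} and \ref{r5}), because the decay plane provides a reference
direction. This last idea is borrowed from Sakurai's test of time reversal in
$K\to\pi\mu\nu$ \cite{sakurai58}.

All statements refer to the tree-level amplitudes at leading order in
$m_e/m_\mu$.

\section{The rate of $\mu^+\to e^+e^-e^+$}

With $P_{R,L}=(1\pm\gamma_5)/2$ and the four-fermion couplings named as in
Ref.~\cite{farzan09}, the effective Lagrangian is
\begin{align}
{\cal L}={}&B_1(\bar\mu P_Re)(\bar eP_Le)+B_2(\bar\mu P_Le)(\bar eP_Re)
+C_1(\bar\mu P_Re)(\bar eP_Re)+C_2(\bar\mu P_Le)(\bar eP_Le)\nonumber\\
&+G_1(\bar\mu\gamma^\alpha P_Re)(\bar e\gamma_\alpha P_Re)
+G_2(\bar\mu\gamma^\alpha P_Le)(\bar e\gamma_\alpha P_Le)
+\bar\mu\sigma^{\alpha\beta}(A_RP_L+A_LP_R)e\,F_{\alpha\beta}+{\rm H.c.}
\label{lag}
\end{align}
Up to Fierz rearrangements, these are all the operators of dimension at most
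six that contribute at tree level \cite{okada,bolton}. The electron mass is
taken real and positive, and the QED vertex is
$+e_0\,\bar e\gamma^\alpha e\,{\cal A}_\alpha$. We use the abbreviations
\be
(s,g,b,a)=\Big(-C_2,\ 4G_2,\ B_1,\ \frac{4e_0A_R}{m_\mu}\Big),\qquad
(s',g',b',a')=\Big(C_1,\ 4G_1,\ B_2,\ \frac{4e_0A_L}{m_\mu}\Big).
\label{short}
\ee
Rephasing the muon field multiplies all eight by the same unobservable phase.
CP replaces them by their complex conjugates, up to such a phase.

Label the positrons 1 and 2 and the electron 3. In the muon rest frame let
$x_i=2E_i/m_\mu$, and define
\be
x=x_3,\quad u=\frac{1-x_1}{x},\quad v=\frac{1-x_2}{x}=1-u,\quad
w=\sqrt{1-x},\quad \kappa=\sqrt{uv},\quad \delta=u-v .
\ee
The Dalitz plot is the square $0<x,u<1$. We take $\hat z$ along $\vec p_3$
and $\hat y$ along $\vec p_1\times\vec p_2$. The spin of particle $i$ is
referred to the axes $(\hat t_i,\hat y,\hat n_i)$, where
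$\hat n_i=\vec p_i/|\vec p_i|$ and $\hat t_i=\hat y\times\hat n_i$.

For helicities $h=(h_1h_2h_3)$ and muon spinor $\zeta$, the amplitude is
$m_\mu^2\,V_h\cdot\zeta/\sqrt x$, where the dot involves no conjugation. The
vectors $V_h$ are derived in the appendix. With $f=gx+2a$, $r_1=a/u-b$,
$r_2=a/v-b$, and the same definitions for primed quantities,
\be
\begin{aligned}
V_{+++}&=(sxw,\ 0), & V_{---}&=(0,\ s'xw),\\
V_{++-}&=(aw^2\delta/\kappa,\ wf), & V_{--+}&=(-wf',\ a'w^2\delta/\kappa),\\
V_{+-+}&=(x\kappa r_1,\ -bxvw), & V_{-+-}&=(b'xvw,\ x\kappa r_1'),\\
V_{-++}&=(-x\kappa r_2,\ -bxuw),\qquad & V_{+--}&=(b'xuw,\ -x\kappa r_2').
\end{aligned}
\label{V}
\ee
The spin density matrix of the final state, normalized to the rate, is
\be
d\Gamma_{hh'}=\frac{m_\mu^5}{512\pi^3}\,\langle V_hV_{h'}^\dagger\rangle\,
dx\,du\,d\omega .
\label{rate}
\ee
Here $d\omega$ is the normalized measure on orientations of the event. For a
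$2\times2$ matrix $X$ and muon polarization $\vec P$ we have written
\be
\langle X\rangle=\tfrac12\left[\tr X+P_z(X_{11}-X_{22})+(P_x-iP_y)X_{12}
+(P_x+iP_y)X_{21}\right].
\label{avg}
\ee
Summing over helicities gives the Dalitz distribution of Ref.~\cite{okada}.
Without dipoles the total width is $m_\mu^5\Sigma/(12288\pi^3)$, where
\be
\Sigma=|s|^2+|s'|^2+|g|^2+|g'|^2+2|b|^2+2|b'|^2 .
\ee

Each $V_h$ contains couplings from only one of the four groups $\{s\}$,
$\{g,b,a\}$, $\{g',b',a'\}$ and $\{s'\}$. The terms with $h=h'$ therefore
involve only
\be
\text{the eight moduli and}\quad ag^*,\ ab^*,\ a'g'^*,\ a'b'^* .
\label{diag}
\ee
This is why momenta and helicities cannot reveal the three relative phases of
the groups.

By the \emph{data} of one particle, or of a pair, we mean Eq.~(\ref{rate})
traced over the other spins and regarded as a function of the momenta. We say
that the couplings are \emph{determined} if all couplings with the same data
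differ from them only by a common phase. Until Sec.~\ref{unpol} we assume that
$|\vec P|$ is known and nonzero. The direction of $\vec P$ in the event frame
varies from event to event, so a measurement of $\langle X\rangle$ yields all
four entries of $X$. The dependence on the momenta is analytic. Hence data on
any open region of phase space are equivalent to data on all of it. In
particular, the region near the photon pole can be cut away.

\subsection{Polarization of the emitted electron}

The helicity-diagonal part of the electron data involves only the quantities
(\ref{diag}). The transverse polarization, multiplied by the rate, is
proportional to $\langle Y\rangle$, where
$Y=\sum_{h_1,h_2}V_{h_1h_2+}V_{h_1h_2-}^\dagger$. Multiplying out
Eq.~(\ref{V}) gives
\be
\begin{aligned}
Y_{11}&=(xw\delta/\kappa)\,(w^2\,sa^*-x\kappa^2\,bb'^*),\\
Y_{22}&=(xw\delta/\kappa)\,(w^2\,a's'^*+x\kappa^2\,bb'^*),\\
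Y_{12}&=xw^2\left[xQ+2(sa^*-a's'^*)\right]
-x^2\left[2aa'^*-ab'^*-ba'^*+2\kappa^2bb'^*\right],\\
Y_{21}&=-2x^2w^2\kappa^2\,bb'^*,
\end{aligned}
\label{Y}
\ee
with
\be
Q=sg^*-g's'^* .
\ee
Thus $Y_{21}$ measures $bb'^*$, and the coefficient of $x^3$ in $Y_{12}$
measures $Q$. Every other product in $Y$ will turn out to be measured by the
positron as well.

To compare with earlier work, set $a=a'=0$ and integrate over the energies and
the azimuth of the decay plane. For an electron emitted at right angles to
$\vec P$, the appendix gives
\be
S_{T_1}-iS_{T_2}=\frac{|\vec P|}{\Sigma}\Big(2Q-\frac83\,bb'^*\Big),
\label{incle}
\ee
where $\hat T_1$ lies along $\vec P$ and $\hat T_2=\hat n\times\hat T_1$. The
$bb'^*$ term agrees in magnitude with Ref.~\cite{najjari}. It is half of the
term printed in Ref.~\cite{farzan09}, which would allow a polarization of
about $1.3$.

\subsection{Polarization of the positron}

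For positron 1, define
\be
H^\pm=\sum_{h_2,h_3}V_{\pm h_2h_3}V_{\pm h_2h_3}^\dagger,\qquad
Z=\sum_{h_2,h_3}V_{+h_2h_3}V_{-h_2h_3}^\dagger .
\ee
The rate is proportional to $F=\langle H^++H^-\rangle$, and the polarization
$\vec S$ is given by
\be
FS_n=\langle H^+-H^-\rangle,\qquad F(S_t-iS_y)=2\langle Z\rangle .
\label{S}
\ee
From Eq.~(\ref{V}),
\be
\begin{aligned}
H^+_{11}&=x^2w^2|s|^2+w^4\delta^2|a|^2/\kappa^2+x^2\kappa^2|r_1|^2
+x^2u^2w^2|b'|^2,\\
H^+_{22}&=w^2|f|^2+x^2v^2w^2|b|^2+x^2\kappa^2|r_2'|^2,\\
(\kappa/w)H^+_{12}&=(1-x)\,\delta\,(x\,ag^*+2|a|^2)-x^2v^2(ab^*-u|b|^2)
-x^2u^2(b'a'^*-v|b'|^2).
\end{aligned}
\label{H}
\ee
The matrix $H^-$ is $\epsilon H^+\epsilon^T$ with primed and unprimed
couplings interchanged, where $\epsilon=-i\sigma^2$. In terms of
\be
z_1=sb^*,\qquad z_2=-bg'^*,\qquad z_3=gb'^*,\qquad z_4=b's'^*,
\label{z}
\ee
the transverse part is
\be
\begin{aligned}
\frac{Z_{11}}{x\kappa w}&=x(z_1-z_2)-\frac xv\,sa^*-\frac xu\,ag'^*
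-\frac2u\,aa'^*+2ba'^*+(1-x)\frac\delta u\,ab'^*,\\
\frac{Z_{22}}{x\kappa w}&=x(z_4-z_3)-\frac xv\,a's'^*+\frac xu\,ga'^*
+\frac2u\,aa'^*-2ab'^*-(1-x)\frac\delta u\,ba'^*,\\
\frac{Z_{12}}{xw^2}&=-xu(z_1-z_4)+\delta\Big(\frac2u\,aa'^*-ba'^*-ab'^*\Big),\\
\frac{Z_{21}}{xvw^2}&=x(z_3-z_2)+2(ba'^*+ab'^*).
\end{aligned}
\label{Z}
\ee
Only differences of the $z_j$ appear. This is the origin of the less obvious
ambiguities below. We call the couplings \emph{aligned} if the four points
$z_j$ lie on a straight line in the complex plane that misses the origin.

\begin{result}\label{r1}
The positron data are equivalent to the quantities (\ref{diag}) together with
\be
as^*,\quad aa'^*,\quad ab'^*,\quad ag'^*,\quad a's'^*,\quad a'b^*,\quad
a'g^*,\quad\text{and}\quad z_j-z_k .
\label{list}
\ee
They leave exactly the following freedom.

(a) If $aa'\neq0$, the couplings are determined.

(b) If $a\neq0$ and $a'=0$, they are determined unless $b'=0$ and $s'\ne0$.
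In that case only the phase of $s'$ is free. The same holds with primed and
unprimed couplings interchanged.

(c) If $a=a'=0$, the $z_j$ are fixed unless the couplings are aligned. For
aligned couplings, each line through all the $z_j$ that misses the origin
gives one more solution, in which the $z_j$ are reflected in the parallel line
through the origin. For given $z_j$, the triplets $(s,b,g')$ and $(g,b',s')$
can be rephased independently. If $b=0$, then $s$ and $g'$ can also be
rephased separately, and likewise $g$ and $s'$ if $b'=0$.
\end{result}

\noindent\emph{Proof.}
Equations~(\ref{H}) and (\ref{Z}) contain only the listed quantities. We show
that each of them can be extracted.

In $(\kappa/w)H^+_{12}$, the terms of order $x^0$ and $x^1$ give $|a|^2$ and
$ag^*$. Since $v^2$, $uv^2$, $u^2$ and $u^2v$ are linearly independent, the
term of order $x^2$ then gives $ab^*$, $|b|^2$, $b'a'^*$ and $|b'|^2$. In the
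same way $H^-$ gives $|a'|^2$ and $a'g'^*$. The diagonal entries now give
$|s|,|g|,|s'|,|g'|$.

On the right-hand sides of Eq.~(\ref{Z}), consider first the terms of order
$x^0$. The pole at $u=0$ in the third line gives $aa'^*$. The poles at $u=0$
in the first two lines then give $ab'^*$ and $ba'^*$. At order $x^1$, the
functions $1/v$, $1/u$ and $1$ are linearly independent. The first line
therefore gives $sa^*$, $ag'^*$ and $z_1-z_2$, and the second gives $a's'^*$,
$ga'^*$ and $z_4-z_3$. The third gives $z_1-z_4$. This proves the equivalence.

If $a\neq0$, choose the common phase so that $a>0$. The list then fixes
$s,g,b,a',b',g'$. The remaining coupling $s'$ enters the data only through
$|s'|$, $a's'^*$ and $z_4=b's'^*$, and $z_4$ is known because $z_1$ is. This
proves (a) and (b).

If $a=a'=0$, the data are the moduli and the differences $z_j-z_k$. Any other
solution must then have $z_j\to z_j+t$ with $|z_j+t|=|z_j|$ for all $j$. For
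$t\neq0$, this says that every $z_j$ lies on the perpendicular bisector of $0$
and $-t$. Writing the points of this line as $e^{i\varphi}(\xi+i\eta)$, with
$\eta\ne0$ fixed, we have
\be
z_j=e^{i\varphi}(\xi_j+i\eta),\qquad z_j+t=e^{i\varphi}(\xi_j-i\eta).
\label{refl}
\ee
Conversely, if the couplings are aligned then no $z_j$ vanishes, so
$bb'\neq0$. Keeping $b$ and $b'$ fixed and solving Eq.~(\ref{z}) with the
reflected $z_j$ gives new $s,g',g,s'$ with the same moduli. The freedom at
fixed $z_j$ is read off from Eq.~(\ref{z}). \hfill$\square$

\medskip
In case (a), the reconstruction uses $|a|^2$ and the seven complex numbers
$as^*$, $ag^*$, $ab^*$, $aa'^*$, $ab'^*$, $ag'^*$, $a's'^*$. These are fifteen
real observables for fifteen parameters. Each is linear in the data, and the
inversion involves only divisions by $|a|$ and $|a'|$.

We now add the electron. Its polarization may be measured on a separate sample
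of events, since no correlation is needed. Define
\be
K=z_1-z_2-z_3+z_4=B_2C_1^*-C_2B_1^*+4B_1G_1^*-4G_2B_2^* .
\label{K}
\ee

\begin{result}\label{r2}
The electron data add exactly $bb'^*$ and $Q$ to the positron data. Together
they leave the following freedom.

(a) If $a\neq0$, the couplings are determined unless $a'=b'=g'=0$ and
$s'\neq0$. In that case only the phase of $s'$ is free. The same holds with
primed and unprimed couplings interchanged.

(b) If $a=a'=0$ and $bb'\neq0$, the couplings are determined unless they are
aligned and $K=0$. In that case there are two solutions if the $z_j$ are not
all equal, and a circle of solutions if they are.

(c) If $a=a'=0$ and $bb'=0$, the data are equivalent to the moduli, the $z_j$
and $Q$. The pair $(sg^*,g's'^*)$ is then known up to a reflection in the line
through $0$ and $Q$ if $Q\neq0$, and up to a common phase if $Q=0$.
\end{result}

\noindent\emph{Proof.}
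The first statement follows from Eqs.~(\ref{Y}) and (\ref{list}). In (a), the
only case left open by Result~\ref{r1} is $a'=b'=0$. There $sg^*$ is known, so
$Q$ gives $g's'^*$. This fixes $s'$ if $g'\ne0$ and is independent of $s'$
otherwise.

In (b), $bb'^*$ fixes the relative phase of the two triplets. Only the
reflections (\ref{refl}) remain, and they must preserve $Q$. By
Eqs.~(\ref{z}) and (\ref{refl}),
\be
b^*b'\,Q=z_1z_3^*+z_2^*z_4
=\xi_1\xi_3+\xi_2\xi_4+2\eta^2-i\eta\,(\xi_1-\xi_2-\xi_3+\xi_4).
\ee
This is unchanged by $\eta\to-\eta$ if and only if $K=0$. If the $z_j$ are not
all equal, the line through them is unique. If they all equal $z$, the
reflections reach every other point of the circle of radius $|z|$.

In (c), some $z_j$ vanishes, so the couplings are not aligned and all $z_j$
are known. The last statement is the construction of a triangle from the side
$Q$ and the known lengths $|sg|$ and $|g's'|$. \hfill$\square$

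\medskip
Case (b) is the generic situation for the Lagrangian of Ref.~\cite{farzan09}.
Its exceptional set has real codimension three, and it does not occur if any
one of $C_1,C_2,G_1,G_2$ vanishes. Outside this set, all six moduli and all
five phases are determined. The exception can, however, hide CP violation
completely. For
\be
B_1=B_2\ \text{real and nonzero},\qquad -C_2=4G_2=c,\qquad C_1=-4G_1=c^*,
\label{hidden}
\ee
the phase of $c$ is physical, yet it drops out of the rate and of every
single-particle polarization, at every point of phase space.

For $a=a'=0$, the analogue of Eq.~(\ref{incle}) for the positron is
\be
S_{T_1}-iS_{T_2}=\frac{|\vec P|}{\Sigma}
\Big[C_2B_1^*+B_2C_1^*-\frac{16}3\,(B_1G_1^*+G_2B_2^*)\Big].
\label{inclp}
\ee
The $GB$ terms differ from those printed in Ref.~\cite{farzan09}. The
coefficient $24$ given there would allow a polarization of about $2.1$.

\subsection{Spin correlations of two particles}

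\begin{result}\label{r3}
The data of the pairs $e^+e^+$ and $e^+e^-$ are equivalent to the eight moduli
and all products of one coupling with the conjugate of another, except
$ss'^*$ and $gg'^*$. They determine the couplings unless the set of nonzero
couplings is exactly $\{C_1,C_2\}$ or exactly $\{G_1,G_2\}$. In these two
cases the relative phase can be measured with three spins, and not with fewer.
\end{result}

\noindent\emph{Proof.}
The appendix shows how to extract each of the other products. The couplings
$s,s',g,g'$ each occur in a single $V_h$. Hence $ss'^*$ occurs only in
$V_{+++}V_{---}^\dagger$, and $gg'^*$ only in $V_{++-}V_{--+}^\dagger$. In
both terms all three helicities differ, so they vanish when any spin is traced
over. They do appear in the full matrix (\ref{rate}).

Now draw a graph whose vertices are the nonzero couplings and whose edges are
the measured products. If it is connected, all relative phases are known. It
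is a complete graph with at most two disjoint edges removed, so it is
disconnected only in the two stated cases. \hfill$\square$

\medskip
In particular, pair correlations reveal the phase in Eq.~(\ref{hidden}).

\subsection{Unpolarized muons\label{unpol}}

For $\vec P=0$, the positron data reduce to $\tr H^\pm$ and $\tr Z$. Define
\be
K_s=sa^*+a's'^*,\qquad K_b=ba'^*-ab'^*,\qquad K_g=ag'^*-ga'^* .
\ee
Then Eq.~(\ref{Z}) gives
\be
\tr Z=x\kappa w\Big[xK-\frac xv\,K_s-\frac xu\,K_g
+\Big(2-(1-x)\frac\delta u\Big)K_b\Big].
\label{trZ}
\ee
The transverse polarization therefore survives. It is tied to the decay plane,
which explains why it disappears in the azimuthal average of
Ref.~\cite{farzan09}. The component $S_y$ is T-odd and measures the imaginary
parts of the four $K$'s.

\begin{result}\label{r4}
For $\vec P=0$ and $a=a'=0$, the mean polarization of a positron along
$\vec p_1\times\vec p_2$, where $\vec p_1$ is its own momentum, is
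\be
\overline{S_y}=-\frac{16\pi}{35}\,\frac{\im K}{\Sigma},\qquad
|\overline{S_y}|\le\frac{8\pi}{35}\simeq0.72 .
\ee
The bound is attained.
\end{result}

\noindent\emph{Proof.}
We have $\int x^2\kappa w\,dx\,du=(16/105)(\pi/8)$ and
$\int\tr(H^++H^-)\,dx\,du=\Sigma/12$. Equations~(\ref{S}) and (\ref{trZ}) then
give the formula. Also,
$|K|\le|b|(|s|+|g'|)+|b'|(|s'|+|g|)\le\Sigma/2$. Equality
$|\im K|=\Sigma/2$ holds for $s=ib$, $g'=-ib$ and $s'=g=b'=0$.
\hfill$\square$

\medskip
With dipoles, a single positron from an unpolarized muon carries enough
information for a full reconstruction.

\begin{result}\label{r5}
For $\vec P=0$, the positron data determine all eight couplings provided that
\be
\im(K_gK_b^*)\neq0,\qquad \im(K_b\,a^*a')\neq0,\qquad
\Lambda\equiv\im\big(\Omega\,a's^*-\Omega^*as'^*-ag^*-a'g'^*\big)\neq0,
\label{generic}
\ee
where $\Omega=K_b/K_b^*$. These conditions hold on an open dense set of
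couplings whose complement has measure zero.
\end{result}

\noindent\emph{Proof.}
In the square bracket of Eq.~(\ref{trZ}), the term of order $x^0$ gives $K_b$.
The term of order $x^1$ then gives $K$, $K_s$ and $K_g$. Next,
\begin{align}
\tr H^+={}&|a|^2\Big(\frac{w^4\delta^2}{\kappa^2}+4w^2+\frac{x^2v}u\Big)
+|a'|^2\,\frac{x^2u}v+4xw^2\re ag^*-2x^2\big(v\re ab^*+u\re a'b'^*\big)
\nonumber\\
&+x^2w^2\big(|s|^2+|g|^2+v^2|b|^2+u^2|b'|^2\big)
+x^2\kappa^2\big(|b|^2+|b'|^2\big),
\end{align}
and $\tr H^-$ follows by interchanging primed and unprimed couplings. Reading
off the terms of order $x^0$, $x^1$, $x^3$ and $x^2$, in that order, gives
\be
|a|,\quad \re ag^*,\quad |b|,\quad |s|^2+|g|^2,\quad \re ab^*,
\ee
and their primed partners.

The second condition in (\ref{generic}) implies $aa'K_b\neq0$. Put
$\beta=b/a$, $\beta'=b'/a'$, $\gamma=g/a$ and $\gamma'=g'/a'$. The real parts
of these four numbers are known, and so are $|\beta|$ and $|\beta'|$. With
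$D=\beta-\beta'^*$ we have
\be
K_b=aa'^*D,\qquad \gamma'^*-\gamma=(K_g/K_b)\,D .
\ee
Both $\re D$ and $\re[(K_g/K_b)D]$ are known. By the first condition,
$K_g/K_b$ is not real, so $D$ is fixed. This fixes $aa'^*$ and
$\gamma'^*-\gamma$. By the second condition,
$\im\beta+\im\beta'=\im D$ is nonzero. Since $(\im\beta)^2-(\im\beta')^2$ is
known, $\beta$ and $\beta'$ are fixed too.

After a common rephasing, any other solution therefore has the same
$a,a',b,b'$. Its $g$ and $g'$ differ from the true values by
\be
\Delta g=i\tau a,\qquad \Delta g'=-i\tau a',\qquad \tau\ \text{real}.
\ee
Keeping $K_s$ fixed requires $\Delta s=ka'$ and $\Delta s'^*=-ka^*$ for some
complex $k$. Keeping $K$ fixed then requires $kK_b^*+i\tau K_b=0$, so
$k=-i\tau\Omega$. It follows that
\be
\begin{aligned}
\Delta(|s|^2+|g|^2)&=\tau^2(|a|^2+|a'|^2)+2\tau\im(\Omega\,a's^*-ag^*),\\
\Delta(|s'|^2+|g'|^2)&=\tau^2(|a|^2+|a'|^2)+2\tau\im(\Omega^*as'^*+a'g'^*).
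\end{aligned}
\ee
Both must vanish. Their difference is $2\tau\Lambda$, so $\tau=0$.

Finally, after $\Lambda$ is multiplied by $|K_b|^2$, each condition in
(\ref{generic}) states that a real polynomial is nonzero. All three hold at
$a=a'=g'=1$, $b=s=i$, $b'=g=s'=0$. Hence none of the polynomials vanishes
identically. \hfill$\square$

\section{Conclusions and Prospects}

Polarimetry of the final particles can fix the entire effective Lagrangian of
$\mu\to eee$, including all seven CP-violating phases. If both dipoles are
present, the spin of one positron is enough. For generic couplings this holds
even with unpolarized muons. If the dipoles are absent, positron data always
leave the relative phase of $(C_2,B_1,G_1)$ and $(G_2,B_2,C_1)$ free. The
electron then completes the reconstruction when $B_1B_2\ne0$, apart from a set
of codimension three. Pair correlations fail only for purely $C_i$ or purely
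$G_i$ interactions. For polarized muons, Results~\ref{r1}--\ref{r3} cover
every value of the couplings, so no other analysis of the same data can do
better at this order.

The limit on $\mu\to e\gamma$ restricts the pure dipole contribution to
${\rm Br}(\mu\to eee)$ to about $10^{-15}$. If a signal appears well above
this level, the dipoles are small and the divisions by $|a|$ and $|a'|$ amplify
the errors. Result~\ref{r2}(b) is then the more useful one. As noted in
Ref.~\cite{farzan09}, a positron polarimeter can supply the electron data if it
is used on $\mu^-\to e^-e^+e^-$.

We have neglected terms of relative order $m_e/m_\mu$ and QED corrections,
including final-state phases. They shift the formulas slightly and may weakly
lift the exact degeneracies. We have also not studied detector effects or the
number of events required. Transverse positron polarimetry has been performed
in ordinary muon decay \cite{burkard,danneberg}, but its efficiency and
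analyzing power are small. The full program is therefore beyond the
experiments now planned. The integrated polarization of Result~\ref{r4} would
be a simpler first target, since it can be large and needs neither a polarized
beam nor a fit to the Dalitz plot.

\section*{Appendix}

We first derive Eq.~(\ref{V}). We then obtain the integrated polarizations
(\ref{incle}) and (\ref{inclp}), and the products needed for Result~\ref{r3}.
Throughout, $m_\mu=1$.

\subsection*{Helicity amplitudes}

Let $w_i=\sqrt{1-x_i}$, so that $w_3=w$, $w_1^2=xu$ and $w_2^2=xv$. Define the
real two-component spinors
\be
\lambda_1=\frac{(-w_1w_3,\,-w_2)}{\sqrt x},\quad
\lambda_2=\frac{(-w_2w_3,\,w_1)}{\sqrt x},\quad
\lambda_3=(\sqrt x,\,0),\quad \tl_i=\epsilon\lambda_i,
\label{lam}
\ee
where $\epsilon(\alpha,\beta)=(-\beta,\alpha)$. They satisfy
$\lambda_i\lambda_i^T=E_i+\vec p_i\cdot\vec\sigma$, together with
\be
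\lambda_i\cdot\lambda_j=\delta_{ij}-w_iw_j,\qquad
\lambda_1\cdot\tl_2=w_3,\quad \lambda_2\cdot\tl_3=w_1,\quad
\lambda_3\cdot\tl_1=w_2,\qquad \sum_iw_i\lambda_i=0 .
\label{id}
\ee
After normalization, $\lambda_i$ and $\tl_i$ are the spin-up and spin-down
states for the axes $(\hat t_i,\hat y,\hat n_i)$.

We rewrite Eq.~(\ref{lag}) in terms of the charge-conjugate fields, so that
$\mu^+$ and $e^+$ are the particles. The structures $P_{L,R}$ are unchanged,
while $\gamma^\alpha P_{L,R}\to-\gamma^\alpha P_{R,L}$ and
$\sigma^{\alpha\beta}P_{L,R}\to-\sigma^{\alpha\beta}P_{L,R}$. In the chiral
basis, the spinors of a massive particle with spin state $\chi$ are
\be
\su=\big(\sqrt{p\cdot\sigma}\,\chi,\ \sqrt{p\cdot\bar\sigma}\,\chi\big),\qquad
\sv=\big(\sqrt{p\cdot\sigma}\,\epsilon\chi^*,\
-\sqrt{p\cdot\bar\sigma}\,\epsilon\chi^*\big).
\ee
Taking $m_e\to0^+$ fixes the relative phase of the two helicities:
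\be
\su_\mu=(\zeta,\zeta),\qquad \su_i^+=(0,\lambda_i),\quad
\su_i^-=(\tl_i,0),\qquad \sv_3^+=(\tl_3,0),\quad \sv_3^-=(0,\lambda_3).
\ee

Each four-fermion operator gives a direct term
$(\bar\su_1\Gamma\su_\mu)(\bar\su_2\Gamma'\sv_3)$. For the dipoles, let
$J^\alpha=\bar\su_2\gamma^\alpha\sv_3$ and $k=p_2+p_3$. Using $k\cdot J=0$,
$k^2=w_1^2$ and $\bar\su_1\,k\cdot\gamma=\su_1^\dagger$, the direct term is
\be
-\frac{2e_0}{k^2}\,\bar\su_1(k\cdot\gamma)(J\cdot\gamma)(A_RP_L+A_LP_R)\su_\mu
=-\frac1{2w_1^2}\,\su_1^\dagger(J\cdot\gamma)(aP_L+a'P_R)\su_\mu .
\ee
The Lorentz indices are contracted with the Fierz identities
\be
\begin{aligned}
(\chi_1^T\sigma^\alpha\chi_2)(\chi_3^T\sigma_\alpha\chi_4)
=(\chi_1^T\bar\sigma^\alpha\chi_2)(\chi_3^T\bar\sigma_\alpha\chi_4)
&=2(\chi_1\cdot\epsilon\chi_3)(\chi_2\cdot\epsilon\chi_4),\\
(\chi_1^T\bar\sigma^\alpha\chi_2)(\chi_3^T\sigma_\alpha\chi_4)
&=2(\chi_1\cdot\chi_4)(\chi_3\cdot\chi_2).
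\end{aligned}
\ee
Write the amplitude as $m_h\cdot\zeta$. With Eq.~(\ref{id}), the direct
contributions to $m_h$ are
\be
\begin{array}{c|l@{\qquad}c|l}
h&\text{direct term}&h&\text{direct term}\\ \hline
+++&C_2w_1\lambda_1&---&-C_1w_1\tl_1\\
++-&2G_2w_3\tl_3+a(w_3/w_1)\lambda_2&--+&-2G_1w_3\lambda_3+a'(w_3/w_1)\tl_2\\
+-+&a(w_2/w_1)\lambda_3&-+-&a'(w_2/w_1)\tl_3\\
-++&B_1w_1\tl_1&+--&-B_2w_1\lambda_1
\end{array}
\ee
The exchange term, which must be subtracted, follows from
$h_1\leftrightarrow h_2$ and $\lambda_1\leftrightarrow\lambda_2$. By
Eq.~(\ref{id}) this sends $(w_1,w_2,w_3)$ to $-(w_2,w_1,w_3)$. The result is
\be
\begin{aligned}
m_{+++}&=s\,w_3\lambda_3, &
m_{++-}&=g\,w_3\tl_3+a\,w_3\Big(\frac{\lambda_2}{w_1}-\frac{\lambda_1}{w_2}\Big),\\
m_{+-+}&=b\,w_2\tl_2+a\,\frac{w_2}{w_1}\lambda_3,\qquad &
m_{-++}&=b\,w_1\tl_1-a\,\frac{w_1}{w_2}\lambda_3 .
\end{aligned}
\ee
The four amplitudes with all helicities reversed are obtained from these by
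applying $\epsilon$ and priming the couplings. Inserting Eq.~(\ref{lam}) and
setting $V_h=\sqrt x\,m_h$ gives Eq.~(\ref{V}). The phase space, including the
factor $1/2$ for identical positrons, is $dx_1dx_2\,d\omega/(512\pi^3)$. Since
$dx_1dx_2=x\,dx\,du$, Eq.~(\ref{rate}) follows.

\subsection*{Decay rate into one particle with a given spin}

Set $a=a'=0$ and quantize the muon spin along the momentum of the analyzed
particle. Rotate the decay plane by an angle $\phi$ about that momentum. With
respect to fixed transverse axes, the term in Eq.~(\ref{avg}) with the $12$
entry is then independent of $\phi$. The terms with diagonal entries acquire
one power of the phase $e^{\pm i\phi}$ and the $21$ term acquires two, so they
average to zero. For emission at right angles to $\vec P$, the integrated $F$
equals $\Sigma/24$. Hence $S_{T_1}-iS_{T_2}$ is $24|\vec P|/\Sigma$ times the
integral of the $12$ entry.

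For the electron, $\int Y_{12}\,dx\,du=Q/12-bb'^*/9$, which gives
Eq.~(\ref{incle}). For the positron, the relevant entry is
\be
\frac{\lambda_1^TZ\tl_1}{x_1}
=-x^2w^2\Big[u\,(z_1-z_4)+\frac{v}{1-xu}\,(z_3-z_2)\Big].
\ee
Its integral is $-(z_1-z_4)/24-(z_3-z_2)/18$, which gives Eq.~(\ref{inclp}).

\subsection*{Decay rate into two particles with given spins}

The pair data include the single-particle data. Everything in
Eqs.~(\ref{diag}) and (\ref{list}) is therefore known, as are $bb'^*$ and $Q$.
Tracing over the electron spin gives, among other entries,
\be
\begin{aligned}
\big(V_{+++}V_{-++}^\dagger+V_{++-}V_{-+-}^\dagger\big)_{12}
&=-x^2uw^2z_1+xw^2\delta\,ar_1'^*,\\
\big(V_{+++}V_{--+}^\dagger+V_{++-}V_{---}^\dagger\big)_{11}&=-xw^2\,sf'^*,\\
\big(V_{+++}V_{--+}^\dagger+V_{++-}V_{---}^\dagger\big)_{22}&=xw^2\,fs'^* .
\end{aligned}
\ee
The first line yields $z_1$, and hence every $z_j$. The other two yield
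$sg'^*$, $sa'^*$, $gs'^*$ and $as'^*$. Tracing over the spin of positron 2
gives
\be
\begin{aligned}
\big(V_{+++}V_{-+-}^\dagger+V_{+-+}V_{---}^\dagger\big)_{11}&=x^2vw^2\,sb'^*,\\
\big(V_{+++}V_{-+-}^\dagger+V_{+-+}V_{---}^\dagger\big)_{22}&=-x^2vw^2\,bs'^*,\\
\big(V_{++-}V_{-++}^\dagger+V_{+--}V_{--+}^\dagger\big)_{11}
&=-xw^2\,(\delta\,ar_2^*+u\,b'f'^*),\\
\big(V_{++-}V_{-++}^\dagger+V_{+--}V_{--+}^\dagger\big)_{22}
&=-xw^2\,(u\,fb^*+\delta\,r_2'a'^*),\\
\big(V_{+++}V_{++-}^\dagger+V_{+-+}V_{+--}^\dagger\big)_{12}
&=xw^2\,sf^*-x^2\kappa^2\,r_1r_2'^* .
\end{aligned}
\ee
These yield $sb'^*$, $bs'^*$, $b'g'^*$, $gb^*$ and $sg^*$ in turn, and $Q$ then
gives $g's'^*$. Of the 28 products of distinct couplings, all except $ss'^*$
and $gg'^*$ have now been obtained.

\end{document}
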